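\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\smin}{\underline\sigma}
\newcommand{\smax}{\overline\sigma}

\title{An elementary proof of the null space theorem\\ for location-scale Gaussian mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Nguyen recently determined the signed measures on a compact location-scale set whose Gaussian mixture vanishes. They are the measures annihilated by the exit operator of a backward space-time Brownian motion from the horizontal hull of the set. We give a short proof of this theorem, and of the resulting representation and identifiability criteria, for every compact parameter set. A Laplace transform and the identity theorem show that the heat potential of a null measure vanishes outside the hull. When the Brownian motion is observed only at a grid of scale levels, its exit measure solves a finite triangular system with this potential as data, and so vanishes too. The proof uses no distribution theory, approximation theorem or stochastic calculus.

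\medskip
\noindent{\bf Keywords.} Gaussian mixtures, identifiability, heat potential, Laplace transform, first-exit decomposition

\medskip
\noindent{\bf Subject Classification.} 62E10, 60J65, 44A10

\medskip
\noindent{\bf Running Title.} The null space theorem for Gaussian mixtures
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the extent to which a Gaussian mixture determines its mixing measure. We write
$$
\phi(x;\mu,\sigma)=\frac1{\sqrt{2\pi\sigma}}\exp\left(-\frac{(x-\mu)^2}{2\sigma}\right)
$$
for the normal density with location $\mu$ and scale (variance) $\sigma>0$. Throughout, $S$ is a nonempty compact subset of $\R\times(0,\infty)$. For a Borel set $A$, the finite signed measures and the probability measures concentrated on $A$ form the classes $\M(A)$ and $\mathcal P(A)$. The Gaussian mixing operator and its null space on $S$ are
$$
(T\nu)(x)=\int\phi(x;\mu,\sigma)\,\nu(d\mu,d\sigma),
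\qquad
\N(S)=\{\nu\in\M(S):T\nu=0\}.
$$
The class $\mathcal P(S)$ is called \emph{identifiable} when $T$ is injective on it.

\bigskip
\noindent{\bf Motivation.}
Teicher showed that finite Gaussian mixtures are identifiable and that unrestricted ones are not \cite{T60,T63}. Bruni and Koch \cite{BK85} considered mixing measures on compact curves. Arbitrary compact sets were treated by Nguyen and Nguyen \cite{NN26}, who also gave a counterexample to a main assertion of \cite{BK85}. Their main theorem describes $\N(S)$ through the exit law of a Brownian motion, and it decides identifiability for many concrete sets.

Their proof, the only one we know of, has three stages. First, a compactly supported $L^2$ solution of the adjoint heat equation with source $\nu\in\N(S)$ is produced from Malgrange's approximation theorem, the surjectivity of the heat operator, the open mapping theorem for Fr\'echet spaces and the Paley--Wiener--Schwartz theorem. Next, its support is located by hypoellipticity and the spatial analyticity theorem for parabolic equations. Finally, it is identified with an occupation measure by a Feynman--Kac penalization, and Dynkin's formula is applied. Our purpose is to prove the same theorem without these tools.

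\subsection{Approach and main results}

We first recall the objects introduced in \cite{NN26}. For $C\subset\R^2$ and $r\in\R$, let $C_r=\{\mu:(\mu,r)\in C\}$. The \emph{horizontal hull} $K=\mathcal K(S)$ is obtained by filling the bounded gaps of each fiber of $S$. That is,
$$
K_r=[\min S_r,\max S_r]\quad\text{if }S_r\ne\emptyset,
\qquad
K_r=\emptyset\quad\text{otherwise}.
$$
Let $B$ be a standard Brownian motion, all of whose paths are continuous. For $q=(\mu,\sigma)\in K$ put
$$
Y^q_t=(\mu+B_t,\sigma-t),\qquad
\tau^q=\inf\{t>0:Y^q_t\notin K\},\qquad
L_q=\operatorname{Law}(Y^q_{\tau^q}).
$$
The \emph{exit operator} and the \emph{Brownian interior} of $K$ are
$$
E_K\nu=\int L_q\,\nu(dq),
\qquad
O(K)=\{q\in K:\PP(\tau^q>0)>0\}.
$$
The null space theorem states that
\begin{equation}\label{eq:main}
\N(S)=\{\nu\in\M(S):E_K\nu=0\}.
\end{equation}
We prove it as Theorem \ref{thm:null}. Theorem \ref{thm:rep} then writes each null measure in the form $\lambda-E_K\lambda$. Theorem \ref{thm:iden} shows that the condition $S\cap O(K)=\emptyset$ is sufficient for identifiability, and necessary when $\partial K\subset S$. These are Theorems 4.1--4.3 of \cite{NN26}, under the same hypotheses. Our contribution is the proof, which has two parts.

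\medskip
\noindent{\bf A Laplace transform in the scale.}
Start $Y$ from the signed measure $\nu$, and let $u(\cdot,r)$ be the signed density of its location on reaching the scale level $r$. For $x$ to the right of $S$, the Laplace transform of $u(x,\cdot)$ is an explicit multiple of the moment generating function of $T\nu$. If $T\nu=0$, it follows that $u$ vanishes there. Analytic continuation in $x$ then gives $u=0$ outside $K$ (Proposition \ref{prop:support}).

\medskip
\noindent{\bf A triangular system.}
Stop $Y$ at the first level of a dyadic grid at which it is outside $K$. The mass found outside $K$ at a given level either stops at that level or has come from mass stopped higher up (Lemma \ref{lem:decomp}). So if $u=0$ outside $K$, induction from the top shows that the stopped signed measure is zero. Refining the grid gives $E_K\nu=0$. The same decomposition, read at level zero, gives the converse.

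\subsection{Connections to work in other fields}

\noindent{\bf Caloric approximation and balayage.}
The integral formula for $u$ appears in \cite[Section 3.2]{NN26} as motivation, and the support property we prove for it corresponds to Propositions 3.3 and 3.4 there. Continuing the zeros of a heat potential along horizontal lines is a standard step in Runge theory for the heat equation. See Jones \cite{J75} for that theory, and \cite[Section 5]{GT07} for an account of the step. The principle that a potential on an open set determines the measure swept onto that set belongs to classical balayage \cite{D84}. Approximation theorems of a kind dual to \eqref{eq:main} were obtained in harmonic spaces by Bliedtner and Hansen \cite{BH78}.

\medskip
\noindent{\bf First-passage equations.}
Lemma \ref{lem:decomp} is a discrete, signed form of the first-passage decomposition that goes back to Schr\"odinger and Fortet; see Peskir \cite{P02}. The closest precedent for our Laplace transform step is due to Jaimungal, Kreinin and Valov \cite[Section 3]{JKV09}. For a class of one-sided boundaries, they recognized the Fredholm equation given by the exponential martingale as a Laplace transform of Volterra equations for the passage time. Christensen, Fischer and Hallmann \cite{CFH23} proved, by another method, a uniqueness theorem for that Fredholm equation with a $C^1$ boundary. Our proofs do not rely on any of these results, or on any result of \cite{NN26}.

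\bigskip
Section \ref{sec:prelim} lists the elementary facts we need. Section \ref{sec:potential} locates the support of $u$. Section \ref{sec:null} proves the three theorems and draws two consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian integrals and the Laplace transform}

We set $\phi(x;\mu,t)=0$ for $t\le0$. As a function of $(x-\mu,t)\in\R^2$, the kernel is then continuous away from the origin and bounded outside each neighborhood of the origin. In particular, $T\nu$ is continuous for every finite signed measure $\nu$ whose scales have a positive lower bound. For $z,\sigma>0$ we have
\begin{align}
\int_\R e^{zy}\phi(y;\mu,\sigma)\,dy&=e^{z\mu+z^2\sigma/2},\label{eq:mgf}\\
\int_0^\infty e^{-z^2t/2}\phi(x;\mu,t)\,dt&=z^{-1}e^{-z|x-\mu|}.\label{eq:resolvent}
\end{align}
The second formula is the familiar expression of the Laplace density as a Gaussian scale mixture. It holds because both sides are continuous integrable functions of $x-\mu$ with Fourier transform $2/(z^2+\xi^2)$.

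We also use the uniqueness theorem for Laplace transforms \cite[Chapter II]{W41}: if $f$ is bounded and continuous on $[0,\infty)$ and $\int_0^\infty e^{-at}f(t)\,dt=0$ for all $a>0$, then $f=0$.

\subsection{The hull and the null space}

Let $\smin>0$ and $\smax$ be the least and greatest scales in $S$, which are also those in $K$. The hull $K$ is compact, being the image of the compact set
$$
\{(p,q,\theta)\in S\times S\times[0,1]:p\text{ and }q\text{ have the same scale}\}
$$
under the map $(p,q,\theta)\mapsto\theta p+(1-\theta)q$.

The class $\mathcal P(S)$ is identifiable if and only if $\N(S)=\{0\}$. Indeed, two mixing measures with the same mixture differ by a null measure. Conversely, a nonzero null measure $\nu$ has total mass $\int T\nu\,dx=0$. Its positive and negative parts, divided by their common mass, are thus distinct members of $\mathcal P(S)$ with the same mixture.

\section{Support of the heat potential of a null measure}\label{sec:potential}

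For $\nu\in\M(S)$, define
\begin{equation}\label{eq:u}
u(x,r)=\int_S\phi(x;\mu,\sigma-r)\,\nu(d\mu,d\sigma),
\qquad (x,r)\in\R^2\setminus K.
\end{equation}
Here $r$ may be any real number, and $u(\cdot,0)=T\nu$. By the properties of the kernel noted above, $u$ is continuous, and it is bounded on every set at positive distance from $K$.

\begin{prop}\label{prop:support}
If $\nu\in\N(S)$, then $u=0$ on $\R^2\setminus K$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} (Vanishing to the right of $S$).
Fix $x>\max\{\mu:(\mu,\sigma)\in S\}$ and let $z>0$. Substituting $t=\sigma-r$ and using first \eqref{eq:resolvent} and then \eqref{eq:mgf}, we get
$$
\int_\R e^{z^2r/2}u(x,r)\,dr
=\frac{e^{-zx}}z\int_Se^{z\mu+z^2\sigma/2}\,\nu(d\mu,d\sigma)
=\frac{e^{-zx}}z\int_\R e^{zy}(T\nu)(y)\,dy=0.
$$
Fubini's theorem applies both times because $e^{z\mu+z^2\sigma/2}$ is bounded on $S$. Since $u(x,r)=0$ for $r\ge\smax$, the bounded continuous function $t\mapsto u(x,\smax-t)$ on $[0,\infty)$ has zero Laplace transform. Hence $u(x,r)=0$ for all $r$.

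\medskip
\noindent{\bf Step 2.} (Continuation up to the hull).
Let $(x_0,r)\notin K$. Then $S_r$ misses $[x_0,\infty)$ or $(-\infty,x_0]$. The reflection $\mu\mapsto-\mu$ takes null measures to null measures, so we may assume the former. By compactness of $S$, there is $\delta>0$ such that
$$
(\mu,\sigma)\in S,\quad|\sigma-r|\le\delta
\qquad\Longrightarrow\qquad
\mu\le x_0-3\delta.
$$
Let $D=\{w\in\mathbb C:\operatorname{Re}w>x_0-\delta,\ |\operatorname{Im}w|<\delta\}$. For $w\in D$ and $(\mu,\sigma)\in S$ with $t=\sigma-r>0$,
$$
|\phi(w;\mu,t)|
=\frac{1}{\sqrt{2\pi t}}\exp\frac{(\operatorname{Im}w)^2-(\operatorname{Re}w-\mu)^2}{2t}
\le
\begin{cases}
t^{-1/2}e^{-3\delta^2/(2t)},&t\le\delta,\\
\delta^{-1/2}e^{\delta/2},&t>\delta.
\end{cases}
$$
The functions $w\mapsto\phi(w;\mu,\sigma-r)$, $(\mu,\sigma)\in S$, are therefore holomorphic and uniformly bounded on $D$. So \eqref{eq:u} defines a holomorphic function $u(\cdot,r)$ on $D$. By Step 1 it vanishes at all large real $w$, and the identity theorem gives $u(x_0,r)=0$.
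\end{proof}

\section{Characterization of the null space by the exit operator}\label{sec:null}

\subsection{Brownian motion observed at a grid of scales}

Let $n$ be large enough that $2^{-n}\le\smin/2$. For $q=(\mu,\sigma)\in K$ and $\nu\in\M(S)$, define
$$
\tau^q_n=\min\{t>0:\ \sigma-t\in2^{-n}\Z,\ Y^q_t\notin K\},
\qquad
\nu_n=\int\operatorname{Law}(Y^q_{\tau^q_n})\,\nu(dq).
$$
The time $\tau_n^q$ is jointly measurable in $q$ and the path, since it is determined by countably many Borel conditions. The grid $2^{-n}\Z$ has a level in $[\smin/2,\smin)$, and at that level every path is outside $K$. Hence $\nu_n$ is concentrated on the finitely many lines $\R\times\{s\}$ with
$$
s\in R_n:=2^{-n}\Z\cap[\smin/2,\smax].
$$

\begin{lem}[Refining the grid]\label{lem:limit}
The set $O(K)$ is Borel, and $q\mapsto L_q$ is a Borel kernel with $L_q(\partial K)=1$. For every bounded continuous $f$ on $\R\times[\smin/2,\smax]$,
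$$
\int f\,d\nu_n\longrightarrow\int f\,d(E_K\nu)\qquad\text{as }n\to\infty.
$$
\end{lem}

\begin{proof}
On each path, the set $\{t>0:Y^q_t\notin K\}$ is open and has infimum $\tau^q$. Its first point in $\sigma-2^{-n}\Z$ is $\tau^q_n$. These grids increase to a dense set, so
$$
\tau^q_n\downarrow\tau^q
\qquad\text{and}\qquad
Y^q_{\tau^q_n}\to Y^q_{\tau^q}.
$$
This proves the measurability claims and, by dominated convergence, the limit. The point $Y^q_{\tau^q}$ lies in $K$, because $K$ is closed and $Y_0^q\in K$. It is also the limit of the points $Y^q_{\tau^q_n}\notin K$, so it lies in $\partial K$.
\end{proof}

For fixed $n$, let $\rho_s(\cdot)=\nu_n(\,\cdot\times\{s\})$ be the part of $\nu_n$ at level $s$. It is zero unless $s\in R_n$.

\begin{lem}[First-exit decomposition]\label{lem:decomp}
Let $\nu\in\M(S)$ and $r\in2^{-n}\Z$. For every Borel set $I\subset\R\setminus K_r$,
\begin{equation}\label{eq:decomp}
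\int_Iu(x,r)\,dx
=\rho_r(I)+\sum_{s\in R_n,\ s>r}\ \int_\R\int_I\phi(x;y,s-r)\,dx\,\rho_s(dy).
\end{equation}
\end{lem}

\begin{proof}
It suffices to treat $\nu=\delta_q$ with $q=(\mu,\sigma)$, and then to integrate in $q$. If $\sigma\le r$, every term is zero. If $\sigma>r$, the left side is the probability of the event $\{\mu+B_{\sigma-r}\in I\}$. On this event $Y^q_{\sigma-r}\notin K$, so $\tau^q_n=\sigma-s$ for a grid level $s\in[r,\sigma)$. We split the event according to $s$. The case $s=r$ contributes $\rho_r(I)$. For $s>r$, the event $\{\tau^q_n=\sigma-s\}$ depends only on the path up to the deterministic time $\sigma-s$. The increment $B_{\sigma-r}-B_{\sigma-s}$ is independent of that part of the path and has law $N(0,s-r)$. This case therefore contributes the term of the sum with index $s$.
\end{proof}

\begin{thm}[The null space theorem]\label{thm:null}
Let $S\subset\R\times(0,\infty)$ be nonempty and compact, with hull $K$. Then $T(E_K\nu)=T\nu$ for all $\nu\in\M(S)$, and
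$$
\N(S)=\{\nu\in\M(S):E_K\nu=0\}.
$$
\end{thm}

\begin{proof}
Take $r=0$ in \eqref{eq:decomp}. As $K_0=\emptyset$ and $\rho_0=0$, the continuous functions $T\nu$ and $T\nu_n$ have the same integral over every Borel set, so they are equal. Lemma \ref{lem:limit} with $f=\phi(x;\cdot,\cdot)$ gives $T\nu=T(E_K\nu)$. In particular, $E_K\nu=0$ implies $T\nu=0$.

Conversely, let $T\nu=0$. By Proposition \ref{prop:support}, the left side of \eqref{eq:decomp} is always zero. Suppose that $\nu_n\ne0$, and let $r$ be the highest level in $R_n$ with $\rho_r\ne0$. For this $r$ the sum in \eqref{eq:decomp} vanishes, so $\rho_r(I)=0$ for every Borel set $I\subset\R\setminus K_r$. But $\rho_r$ is concentrated on $\R\setminus K_r$, since $Y^q_{\tau_n^q}\notin K$. Thus $\rho_r=0$, a contradiction. Hence $\nu_n=0$ for every $n$, and Lemma \ref{lem:limit} gives $E_K\nu=0$.
\end{proof}

\subsection{Representation of null measures and conditions for identifiability}

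Put $A=S\cap O(K)$ and $F=\partial K\setminus S$.

\begin{thm}[Representation of null measures]\label{thm:rep}
For every nonempty compact $S\subset\R\times(0,\infty)$,
$$
\N(S)=\{\lambda-E_K\lambda:\ \lambda\in\M(A),\ (E_K\lambda)|_F=0\}.
$$
\end{thm}

\begin{proof}
Let $\nu\in\N(S)$, and put $\lambda=\nu|_A$ and $\eta=\nu|_{S\setminus A}$. For $q\in S\setminus A$, the definition of $O(K)$ gives $\tau^q=0$ almost surely, so $E_K\eta=\eta$. By Theorem \ref{thm:null}, $0=E_K\nu=E_K\lambda+\eta$. Hence $\nu=\lambda-E_K\lambda$. Moreover, $E_K\lambda=-\eta$ is concentrated on $S$, which is disjoint from $F$.

Conversely, let $\lambda\in\M(A)$ satisfy $(E_K\lambda)|_F=0$. By Lemma \ref{lem:limit}, $E_K\lambda$ is concentrated on $\partial K\setminus F\subset S$. So $\lambda-E_K\lambda$ belongs to $\M(S)$, and it is null because $T(E_K\lambda)=T\lambda$.
\end{proof}

\begin{thm}[Identifiability]\label{thm:iden}
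For every nonempty compact $S\subset\R\times(0,\infty)$, the following hold.
\begin{itemize}
\item[(i)] The condition $S\cap O(K)=\emptyset$ is sufficient for identifiability of $\mathcal P(S)$.
\item[(ii)] When $\partial K\subset S$, this condition is also necessary.
\end{itemize}
\end{thm}

\begin{proof}
If $A=\emptyset$, then $\N(S)=\{0\}$ by Theorem \ref{thm:rep}. If $F=\emptyset$ and $q\in A$, the same theorem gives $\delta_q-L_q\in\N(S)$. This measure is nonzero: the scale of $Y^q$ is strictly decreasing, so $L_q(\{q\})=\PP(\tau^q=0)<1$.
\end{proof}

\subsection{Two consequences}

The three theorems are now proved. We close by recovering two further results of \cite{NN26}. The first is that exit laws avoid $O(K)$, which turns Theorem \ref{thm:rep} into an exact criterion for every $S$. In \cite[Lemma 4.2]{NN26} it is a preliminary step, proved with the strong Markov property. Here it follows from the null space theorem.

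\begin{cor}
For every $q\in K$, $L_q(O(K))=0$. Consequently, $\mathcal P(S)$ is identifiable if and only if $(E_K\lambda)|_F\ne0$ for every nonzero $\lambda\in\M(A)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:null} to the set $K$, which is its own hull. It shows first that $\delta_q-L_q\in\N(K)$, and then that $L_q=E_KL_q$. Integrating the scale coordinate against both sides gives $\int\mathbb E[\tau^p]\,L_q(dp)=0$, so $L_q(O(K))=0$. It follows that $(\lambda-E_K\lambda)|_A=\lambda$ for $\lambda\in\M(A)$. The parametrization in Theorem \ref{thm:rep} is thus injective, which proves the criterion.
\end{proof}

The second contains the sufficient conditions of \cite[Theorems 3.1, 3.3 and 3.4]{NN26}; compare Proposition 4.2 there.

\begin{cor}
If $K$ has empty interior, then $\mathcal P(S)$ is identifiable. This applies in each of the following cases:
\begin{itemize}
\item[(i)] the set of scales occurring in $S$ has empty interior;
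\item[(ii)] $K$ has zero area;
\item[(iii)] $S$ has zero area, and $S_r=K_r$ for a dense set of levels $r$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $q=(\mu,\sigma)\in O(K)$, and choose $h>0$ with $\PP(\tau^q>h)>0$. For $r\in(\sigma-h,\sigma)$ we have $\PP(\mu+B_{\sigma-r}\in K_r)>0$, so the interval $K_r$ has positive length. The closed sets $\{r:[a,b]\subset K_r\}$, with $a<b$ rational, therefore cover $(\sigma-h,\sigma)$. By Baire's theorem one of them contains an open interval, so $K$ has an interior point. The first claim now follows from Theorem \ref{thm:iden}(i).

In cases (i) and (ii), $K$ plainly contains no open rectangle. In case (iii), the closed set $S$ would be dense in any such rectangle and would thus contain it, which is impossible for a set of zero area.
\end{proof}

\end{document}
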